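\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{que}{Question}
\newtheorem*{notation*}{Notation}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

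\begin{document}

\begin{center}
{\LARGE\bfseries Generating Thompson's groups\\[4pt] from two prescribed conjugacy classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two involutions can only generate a dihedral group. We show that Thompson's group $T$ has no other obstruction of this kind: if $\alpha,\beta\in T$ are nontrivial and not both involutions, then $\gen{\alpha,\beta^\gamma}=T$ for some $\gamma\in T$. This answers two questions of Bleak, Harper and Skipper, and shows that $T$ is a quotient of the modular group. The theorem holds for every finitely generated simple group that is locally moving on the circle or vigorous on Cantor space, and so also for $V$. We further prove that a finitely generated locally moving group on the circle is $\frac32$-generated exactly when its proper quotients are cyclic, and that the analogue of Wiegold's conjecture fails for all of the simple groups above.
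\end{abstract}

\section{Introduction}\label{s:intro}

Finite simple groups have many generating pairs. Guralnick and Kantor \cite{GK} showed that they are \emph{$\frac32$-generated}, meaning that each nontrivial element belongs to such a pair. Burness, Guralnick and Harper \cite{BGH} later proved that a finite group is $\frac32$-generated if and only if its proper quotients are cyclic. One cannot, however, prescribe the conjugacy classes of both generators. For example, two $3$-cycles never generate $\mathrm{Alt}(n)$ when $n\geq6$. Here we prove that both classes can be prescribed in two large families of infinite simple groups, which contain Thompson's groups $T$ and $V$.

The group $V$ was shown to be $\frac32$-generated by Donoven and Harper \cite{DH}, and $T$ by Bleak, Harper and Skipper \cite{BHS}. The latter authors found a particular $\zeta\in T$ such that each nontrivial element generates $T$ with a conjugate of $\zeta$. They also showed that any two elements of infinite order have conjugates that generate $T$. They asked whether $\zeta$ can be replaced by an arbitrary element of infinite order, or even by an arbitrary element of order at least three \cite[Questions~1 and~2]{BHS}.

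On Cantor space $\Can$ there is now a general theory. A group $G\leq\Homeo(\Can)$ is \emph{vigorous} if, whenever $B$ and $C$ are nonempty proper clopen subsets of a clopen set $A$, some element of $G$ supported in $A$ maps $B$ into $C$. Examples include $V$ and the Brin--Thompson groups $nV$. Bleak, Elliott and Hyde \cite{BEH} proved that finitely generated simple vigorous groups are $2$-generated. Recently Bleak, Donoven, Harper and Hyde \cite{BDHH} showed that such a group has a generating pair of any orders $m\geq2$ and $n\geq3$. They also found a class of elements of order $30$ that contains a generating partner for each nontrivial element.

For the circle we use the following condition, studied in \cite{BMRT}. A group $G\leq\Homeo_+(\Sone)$ is \emph{locally moving} if, for each open arc $I$, the elements of $G$ supported in $I$ have no common fixed point in $I$. This holds for $T$ and all of its overgroups, such as Lodha's finitely presented simple group \cite{Lodha}, and for the Higman--Thompson groups $T_{n,r}$. Our main result covers both settings.

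\begin{thm}\label{t:main}
Let $G$ be a finitely generated simple group that is either
\begin{enumerate}
\item a locally moving subgroup of $\Homeo_+(\Sone)$, or
\item a vigorous subgroup of $\Homeo(\Can)$.
\end{enumerate}
If $\alpha,\beta\in G$ are nontrivial and not both involutions, then $\gen{\alpha,\beta^\gamma}=G$ for some $\gamma\in G$.
\end{thm}

The hypothesis on $\alpha$ and $\beta$ is clearly necessary. With $G=T$, Theorem~\ref{t:main} answers both of the above questions affirmatively, and part~(ii) contains the two results of \cite{BDHH} just described. Taking $\alpha=\beta$ shows that $G$ is generated by two conjugates of any element of order at least three. Since $T$ has elements of every finite order, we also obtain the following.

\begin{cor}\label{c:torsion}
For all $m\geq2$ and $n\geq3$, the group $T$ is generated by an element of order $m$ and an element of order $n$. In particular, $T$ is a quotient of $\PSL_2(\Z)$ and is generated by three involutions.
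\end{cor}

The theorem of Burness, Guralnick and Harper does not extend to all $2$-generated groups, by examples of Cox \cite{Cox}. Our method shows that it does extend to locally moving groups.

\begin{thm}\label{t:quotients}
A finitely generated locally moving subgroup of $\Homeo_+(\Sone)$ is $\frac32$-generated if and only if all of its proper quotients are cyclic.
\end{thm}

Our last theorem concerns longer generating tuples. Regard a generating $k$-tuple of $G$ as an epimorphism from the free group $F_k$ to $G$. Two tuples are \emph{Nielsen equivalent} if they lie in the same orbit of $\Aut(F_k)$. Wiegold's conjecture asserts that $\Aut(F_k)\times\Aut(G)$ is transitive on the generating $k$-tuples of a finite simple group $G$ whenever $k\geq3$ (see \cite{Lubotzky}). For our groups the corresponding statement fails for arbitrarily large $k$.

\begin{thm}\label{t:nielsen}
Let $G$ be as in Theorem~\ref{t:main} and let $k\geq3$, with $k$ even in case~\textup{(i)}. Then $G$ has a generating $k$-tuple that is not Nielsen equivalent to any tuple with a trivial entry. Consequently, $\Aut(F_k)\times\Aut(G)$ is not transitive on the generating $k$-tuples of $G$.
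\end{thm}

The parity condition arises because our proof uses a surface with one puncture.

\begin{que}
Does Theorem~\ref{t:nielsen} hold for $T$ when $k$ is odd?
\end{que}

Let us outline the proofs. As in \cite{BHS,BEH}, we show that a subgroup is all of $G$ by finding enough elements of small support in it. What is new is the way in which these elements are produced, since we have no normal forms for $\alpha$ and $\beta$.

On the circle, we first conjugate powers of $\alpha$ and $\beta$ close to two M\"obius transformations which generate a dense subgroup of $\PSL_2(\R)$ and whose product has finite order. The relators of this dense subgroup then evaluate to elements of $G$ near the identity. By small further conjugations, we prescribe exactly how three of these elements act on an arc. The third is used to encode a finite set of generators, by a device that goes back to B.~H.~Neumann and H.~Neumann \cite{NN} and is also used in \cite{BEH}.

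On Cantor space, we begin with $\alpha$ and $\beta$ in ping-pong position. We then alter $\alpha$ on a small set, so that certain words act as prescribed on a clopen set while $\alpha\beta$ remains contracting. Both constructions change the generators very little. We exploit this to prove Theorem~\ref{t:nielsen}, following Minsky's use of Whitehead's lemma for representations in $\PSL_2(\mathbb{C})$ \cite{Minsky}.

\section{Preliminaries}\label{s:prelims}

We collect here the facts about commutators, circle homeomorphisms and vigorous groups that are needed later.

\begin{notation*}
Maps act on the right, with $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $G'$ is the derived subgroup of $G$. A map is \emph{supported in} a set if it fixes the complement pointwise. An \emph{arc} is a nonempty connected open subset of $\Sone=\R/\Z$ that is not dense. The group $\Homeo_+(\Sone)$ carries the uniform topology, and it contains $\PSL_2(\R)$ via an identification of $\Sone$ with $\R\cup\{\infty\}$. The value of a word $W$ at a tuple $\sigma$ is written $W(\sigma)$.
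\end{notation*}

\subsection{Two commutator calculations}

The first part of the next lemma is the classical argument of Higman \cite{Higman}, and the second is the encoding mentioned in the introduction.

\begin{lemma}\label{l:comm}
The following hold for permutations of a set with a subset $D$.
\begin{enumerate}
\item Let $L$ be a group supported in $D$, and let $N$ be a group normalised by $L$. If $Dz\cap D=\emptyset$ for some $z\in N$, then $L'\leq N$.
\item Let $f_1,\dots,f_m$ be supported in $D$, and suppose that the sets $D\lambda^j$, for $j\in\Z$, are pairwise disjoint. If $\kappa=\prod_{j=1}^m f_j^{\lambda^{2^j}}$, then $[f_i,f_j]\in\gen{\lambda,\kappa}'$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $f,h\in L$. Then $[z,f]=(f^{-1})^zf$ lies in $N$, and $(f^{-1})^z$ centralises $L$. Hence $[f,h]=[[z,f],h]\in N$. For (ii), let $i\neq j$. The equation $2^p-2^i=2^q-2^j$ forces $p=i$ and $q=j$. Thus $D$ is the only translate of $D$ on which $\kappa^{\lambda^{-2^i}}$ and $\kappa^{\lambda^{-2^j}}$ can both act nontrivially, and their commutator is $[f_i,f_j]$.
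\end{proof}

\subsection{Locally moving groups}\label{ss:lm}

Let $G\leq\Homeo_+(\Sone)$ be locally moving. For an arc $I$, let $G_I$ consist of the elements of $G$ supported in a compact subset of $I$. Put $M_I=(G_I)'$ and let $M$ be the group generated by all the $M_I$. Then $M_I^{\,g}=M_{Ig}$ for $g\in G$, so $M$ is normal in $G$. Also, $M_I$ is the directed union of the groups $M_J$ with $\ol J\subseteq I$. The following facts are standard (compare \cite{BMRT}).

\begin{lemma}\label{l:lm}
Let $I$ be an arc.
\begin{enumerate}
\item $M_I$ is dense in the group of homeomorphisms supported in $I$, and $M$ is dense in $\Homeo_+(\Sone)$.
\item If arcs $I_j$ have union $I$, then the groups $M_{I_j}$ generate $M_I$. If they have union $\Sone$, then these groups generate $M$.
\item Every nontrivial normal subgroup of $G$ contains $M$, and $M_I$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
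Given $x\in I$, choose $f\in G_I$ moving $x$, an arc $J\subseteq I$ about $x$ with $Jf\cap J=\emptyset$, and $h\in G_J$ moving $x$. Then $[f,h]$ moves $x$. So $M_I$ has no fixed point in $I$, and each of its orbits in $I$ accumulates at both ends of $I$. The same is true of every subarc.

Now let $x_1<\dots<x_n$ and $y_1<\dots<y_n$ lie in $I$. We can move each $x_i$ arbitrarily close to $y_i$ without disturbing the other points: first treat those with $x_i<y_i$, from right to left, and then the rest, from left to right. By monotonicity, this proves the first claim in (i). The second follows since $\Homeo_+(\Sone)$ is generated by elements supported in arcs.

For (ii), let $L$ be generated by the $M_{I_j}$. By (i) and the usual fragmentation of homeomorphisms, the closure of $L$ contains every homeomorphism compactly supported in $I$ (respectively, all of $\Homeo_+(\Sone)$). Thus any arc $J$ with $\ol J\subseteq I$ (respectively, any arc $J$) is mapped into some $I_j$ by an element of $L$, which gives $M_J\leq L$.

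For (iii), a nontrivial normal subgroup of $G$ contains some $M_J$ by Lemma~\ref{l:comm}(i), and hence contains all of them by (i). In the same way, a nontrivial normal subgroup of $G_I$ contains $M_I$. This applies to $(M_I)'$, since $M_I$ is nonabelian by (i).
\end{proof}

We next show that commutators can be cut off outside an arc. Let $\widetilde G$ be the group of all lifts to $\R$ of elements of $G$. If $J\subseteq\R$ is an open interval of length less than $1$, then we identify $J$ with its image in $\Sone$, and we let $M_J$ act on $\R$ with support in $J$.

\begin{lemma}\label{l:cut}
Assume that $G/M$ is cyclic. Let $\rho\in\widetilde G'$, and let $I\subseteq\R$ be a compact interval whose points are moved less than $\varepsilon$ by $\rho$. Let $J\supseteq I\cup I\rho$ be an open interval of length less than $1$. Then some element of $M_J$ agrees with $\rho$ on $I$ and moves every point less than $\varepsilon$.
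\end{lemma}

\begin{proof}
For each arc $A$, each element of $M_A$ has a unique lift with fixed points. These lifts generate a normal subgroup $M_0$ of $\widetilde G$. The integer translations give a central subgroup of $\widetilde G/M_0$ with cyclic quotient $G/M$. Hence $\widetilde G/M_0$ is abelian, and $\rho\in M_0$.

For an open interval $B\subseteq\R$, let $L_B\leq\Homeo_+(\R)$ be generated by the groups $M_A$, where $A\subseteq B$ has length less than $1$. By Lemma~\ref{l:lm}(ii), we have $L_B=\gen{L_{B_1},L_{B_2}}$ whenever $B$ is the union of open intervals $B_1$ and $B_2$. On a compact set, each generator of $M_0$ agrees with an element of $L_\R$. So $\rho$ agrees on $I$ with some $u\in L_{(p,q)}$, where $p,q\in\R$. Write $J=(p_0,q_0)$ and choose $0<\delta<\frac13$ with $I\cup I\rho\subseteq(p_0+\delta,q_0-\delta)$. We may assume that $p_0-p$ and $q-q_0$ are nonnegative integer multiples of $\delta$.

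Suppose that $q>q_0$. Then $u\in\gen{L_{(p,q-2\delta)},M_{(q-3\delta,q')}}$ for some $q'$ with $q-\delta<q'<q$. Choose $h\in M_{(q-2\delta,q)}$ with $q'h<q-\delta$. This element centralises $L_{(p,q-2\delta)}$ and conjugates $M_{(q-3\delta,q')}$ into $M_{(q-3\delta,q-\delta)}$, so $u^h\in L_{(p,q-\delta)}$. It also fixes $I\cup I\rho$ pointwise, so $u^h$ still agrees with $\rho$ on $I$. Repeating this at both ends, we may assume that $u\in L_J=M_J$.

Finally, let $J_1$ and $J_2$ be the components of $J\setminus I$. The increasing affine map $J_i\to J_iu$ moves points less than $\varepsilon$. By Lemma~\ref{l:lm}(i), we can multiply $u$ on the left by elements of $M_{J_1}$ and $M_{J_2}$ to bring it arbitrarily close to these affine maps on $J_1$ and $J_2$.
\end{proof}

\subsection{M\"obius transformations}\label{ss:mobius}

We use two familiar facts about $\PSL_2(\R)$. First, a nonabelian subgroup containing an elliptic element of infinite order is dense, because the rotation group is a maximal subgroup.

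Second, generating a dense subgroup is an open condition on a finite tuple. Indeed, a dense subgroup contains hyperbolic elements $f,h$ with no common fixed point and with $|\tr^2f-4|+|\tr[f,h]-2|<1$. These conditions are open. By J{\o}rgensen's inequality \cite{Jorgensen}, they force a subgroup to be nonelementary and nondiscrete, and hence dense.

\begin{lemma}\label{l:model}
Let $\alpha,\beta\in\Homeo_+(\Sone)$ be nontrivial and not both involutions. Then there exist $a,b\in\PSL_2(\R)$ such that $\gen{a,b}$ is dense, $ab$ has finite order, and $a$ and $b$ are limits of $\Homeo_+(\Sone)$-conjugates of powers of $\alpha$ and $\beta$, respectively.
\end{lemma}

\begin{proof}
We first find a nontrivial elliptic or parabolic limit $a$, which is an involution only if $\alpha$ is. Let $\tilde\alpha$ be a lift of $\alpha$. Then $h_n=\frac1n\sum_{j=0}^{n-1}\tilde\alpha^j$ is a lift of a circle homeomorphism, and $x\tilde\alpha h_n-xh_n=\frac1n(x\tilde\alpha^n-x)$. So conjugates of $\alpha$ converge to the rotation with the same rotation number as $\alpha$. This rotation will do if $\alpha$ is an involution, or if its rotation number is neither $0$ nor $\frac12$.

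Otherwise $\alpha^2$ is nontrivial and has a fixed point. On a component of the set of points that it moves, $\alpha^2$ is conjugate to a translation $x\mapsto x\pm1$ of $\R$. For each $n$, some conjugate of $\alpha^2$ therefore agrees with this translation on $[-n,n]\subseteq\R\cup\{\infty\}$. These conjugates converge to a parabolic element.

Obtain $b$ from $\beta$ in the same way. We may replace either element by its inverse or by a conjugate, so for any $t>0$ we may take
\[
a=\begin{pmatrix}\cos\theta&-\sin^2\theta\\ 1&\cos\theta\end{pmatrix},\qquad
b=\begin{pmatrix}\cos\phi&-t\\ t^{-1}\sin^2\phi&\cos\phi\end{pmatrix},
\]
where $\theta,\phi\in[0,\frac\pi2]$ are not both $\frac\pi2$. For $t>\sin\theta\sin\phi$ these matrices do not commute, and
\[
\tr(ab)=2\cos\theta\cos\phi-t-t^{-1}\sin^2\theta\sin^2\phi
\]
decreases strictly from $2\cos(\theta+\phi)>-2$ to $-\infty$. For some such $t$, the element $ab$ is elliptic of infinite order, and then $\gen{a,b}$ is dense. For a suitable nearby $t$, the group remains dense and $ab$ has finite order.
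\end{proof}

\subsection{Vigorous groups}

For $G\leq\Homeo(\Can)$ and a clopen set $A$, write $G_A$ for the group of elements of $G$ supported in $A$. The next lemma combines \cite[Theorem~4.18, Proposition~5.4, Lemmas~5.2 and~5.12]{BEH}; see also \cite[Section~2]{BDHH}.

\begin{lemma}\label{l:vig}
Let $G$ be a finitely generated simple vigorous group, and let $A$ and $B$ be nonempty proper clopen subsets of $\Can$.
\begin{enumerate}
\item $G_A$ is a nontrivial finitely generated simple group.
\item If $A\cup B=\Can$ and $A\cap B\neq\emptyset$, then $G=\gen{G_A,G_B}$.
\item Let $g_1,\dots,g_n\in G$ be such that the sets $Ag_i$ are pairwise disjoint, and let $\pi\in\mathrm{Alt}(n)$. Then $G$ contains the homeomorphism that sends $xg_i$ to $xg_{i\pi}$, for all $x\in A$ and all $i$, and fixes all other points.
\end{enumerate}
\end{lemma}

\section{Proofs of Theorems \ref{t:main} and \ref{t:quotients}}\label{s:proofs}

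\subsection{The circle}

The following perturbation result is the main step. We keep the notation of Section~\ref{ss:lm}. For a tuple $\sigma=(\sigma_1,\dots,\sigma_k)$, we write $\sigma[g]=(\sigma_1^g,\sigma_2,\dots,\sigma_k)$.

\begin{proposition}\label{p:perturb}
Let $G\leq\Homeo_+(\Sone)$ be finitely generated and locally moving, with $G/M$ cyclic. Let $a=(a_1,\dots,a_k)$ generate a dense subgroup $\Gamma$ of $\PSL_2(\R)$, and assume that the natural map $\gen{a_1}*\gen{a_2,\dots,a_k}\to\Gamma$ is not injective. Then every neighbourhood $\cN$ of $a$ in $\Homeo_+(\Sone)^k$ contains a neighbourhood $\cN_0$ of $a$ with the following property.

If $G=\gen{\xi_1,\dots,\xi_k}M$ and $\tau=(\xi_1^{e_1},\dots,\xi_k^{e_k})\in\cN_0$ for some integers $e_i$, then there exists $\gamma\in M$ such that $G=\gen{\xi_1^\gamma,\xi_2,\dots,\xi_k}$ and $\tau[\gamma]\in\cN$.
\end{proposition}

\begin{proof}
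\emph{\textbf{Step 1.} Three relators.}
A word in $x_1^{\pm1},\dots,x_k^{\pm1}$ labels a path from $1$ in the Cayley graph of $\Gamma$ with respect to $a$. Every closed path decomposes into closed paths without repeated vertices. Since $\Gamma$ is not the stated free product, one such cycle involves both $x_1$ and another letter. It has at least two \emph{junctions}, that is, vertices at which exactly one of the two adjacent letters is $x_1^{\pm1}$.

We define $W_1,W_2,W_3$ in turn. Take a translate of this cycle that misses the paths of the earlier words $W_j$, and whose distance from $1$ exceeds its length. Let $Y_i$ label a shortest path from $1$ to the translate, and let $v_i$ be a junction other than the endpoint of this path. Let $R_i$ be the label of the cycle, read from that endpoint in the direction that leaves $v_i$ by the letter $x_1^{\pm1}$. Put
\[
W_i=Y_iR_iY_i^{-1}R_i^{-1}.
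\]
The path of $W_i$ visits $v_i$ exactly once, and the path of $W_j$ does not visit $v_i$ if $j<i$. Split $W_i=P_iQ_i$ at this visit. Then $Q_i$ begins with $x_1^{\pm1}$, and $P_i$ ends with a letter other than $x_1^{\pm1}$.

\smallskip
\emph{\textbf{Step 2.} Arcs and neighbourhoods.}
As $\Gamma$ is countable, some point of $\Sone$ has trivial stabiliser in $\Gamma$. Choose an arc $J$ about this point so that the arcs $Jv$ are pairwise disjoint, as $v$ runs over the vertices of our three paths. Choose an arc $I$ with $\ol I\subseteq J$, and arcs $E$ and $K$ whose closures are disjoint and lie in $I$.

Since $\Gamma$ is dense, there are words $U_1,U_2$ such that $U_1(a)$ maps $\Sone\setminus E$ into $K$ and $U_2(a)$ maps $\ol E$ into $K$. The M\"obius transformation $U_1(a)$ moves some point of $KU_1(a)\subseteq K$. Let $D\subseteq K$ be a small arc about this point. After shrinking $\cN$, every $\sigma\in\cN$ satisfies the following:
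\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=1.4cm]
\item $\ol I\,X(\sigma)\subseteq J\,X(a)$ for every prefix $X$ of $W_1$, $W_2$ or $W_3$;
\item $(\Sone\setminus E)U_1(\sigma)\subseteq K$ and $\ol E\,U_2(\sigma)\subseteq K$;
\item $\ol D\subseteq KU_1(\sigma)$ and $\ol D\cap\ol D\,U_1(\sigma)=\emptyset$.
\end{enumerate}
These conditions persist when $D$ is made smaller. So we may shrink $D$, and choose a neighbourhood $\cN'\subseteq\cN$ of $a$, such that
\begin{equation}\label{e:small}
\sigma[g]\in\cN\quad\text{whenever $\sigma\in\cN'$ and $g$ is supported in $DP_3(\sigma)$.}
\end{equation}

Suppose that $g$ is supported in $Jv_i$ and that $\sigma[g]\in\cN$. Follow a point of $\ol I$ letter by letter through $W_j(\sigma[g])$, where $j\leq i$. By (N1), it lies in $Jv_i$ only if $j=i$, and then only after the prefix $P_i$. It enters this arc by a letter other than $x_1^{\pm1}$ and leaves by $x_1^{\pm1}$. Hence the following equations hold on $\ol I$:
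\begin{equation}\label{e:once}
\begin{gathered}
W_j(\sigma[g])=W_j(\sigma)\ \text{ for } j<i,\qquad P_i(\sigma[g])=P_i(\sigma),\\
W_i(\sigma[g])=P_i(\sigma)\,g^{-1}Q_i(\sigma).
\end{gathered}
\end{equation}

\smallskip
\emph{\textbf{Step 3.} Prescribing the relators on $I$.}
Fix $i$. We claim that if $\sigma\in G^k$ is close to $a$ and $\lambda\in M_I$ is close to $1$, then there exists $g\in M_{Jv_i}$ with $W_i(\sigma[g])=\lambda$ on $\ol I$. Moreover, $g$ can be chosen to tend to $1$ as $(\sigma,\lambda)\to(a,1)$.

As $W_i$ is a commutator, its value at any lifts of $\sigma_1,\dots,\sigma_k$ is a well-defined element of $\widetilde G'$. This element tends to the identity as $\sigma\to a$, because every lift of $R_i(a)=1$ is an integer translation. The lift of $\lambda$ with fixed points also lies in $\widetilde G'$. Therefore
\[
\rho=P_i(\sigma)^{-1}\lambda\,Q_i(\sigma)^{-1}=\big(\lambda\,W_i(\sigma)^{-1}\big)^{P_i(\sigma)}
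\]
has a lift in $\widetilde G'$ that tends to the identity. Meanwhile $\ol I P_i(\sigma)$ tends to the compact subset $\ol Iv_i$ of $Jv_i$. By Lemma~\ref{l:cut}, there exists $g\in M_{Jv_i}$, tending to $1$, such that $g^{-1}=\rho$ on $\ol IP_i(\sigma)$. Eventually $\sigma[g]\in\cN$, and \eqref{e:once} proves the claim.

Apply the claim for $i=1,2,3$ in succession. By \eqref{e:once}, no application disturbs the earlier ones. We obtain a neighbourhood $\cN_0\subseteq\cN$ of $a$ and a neighbourhood $\mathcal V$ of $1$ with the following property. For all $\tau\in\cN_0\cap G^k$ and $\lambda_1,\lambda_2\in M_I\cap\mathcal V$, there exists $\gamma_0\in M$ such that $\sigma=\tau[\gamma_0]$ lies in $\cN'$ and
\begin{equation}\label{e:prescribed}
W_1(\sigma)=\lambda_1,\qquad W_2(\sigma)=\lambda_2,\qquad W_3(\sigma)=1\qquad\text{on $\ol I$.}
\end{equation}

We now choose $\lambda_1$ and $\lambda_2$, using Lemma~\ref{l:lm}(i). Let $\lambda_2\in M_D\cap\mathcal V$ be nontrivial, and let $D_0\subseteq D$ be an arc with $D_0\lambda_2\cap D_0=\emptyset$. Since $\lambda_2$ is an increasing map of $D$, all the arcs $D_0\lambda_2^j$ are pairwise disjoint. Next choose $\lambda_1\in M_I\cap\mathcal V$ and $n\geq1$ such that
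\begin{equation}\label{e:compress}
\lambda_1\text{ fixes $E$ pointwise}\qquad\text{and}\qquad \ol K\lambda_1^n\subseteq D_0.
\end{equation}
To do so, take an arc $K_1$ with $\ol K\subseteq K_1\subseteq I\setminus E$. Choose a homeomorphism close to $1$, supported in $K_1$, that attracts all of $K_1$ to a point of $D_0$, and approximate it in $M_{K_1}$.

Given $\xi_i$ and $\tau$ as in the statement, fix $\gamma_0$ and $\sigma$ satisfying \eqref{e:prescribed}. Put $\eta_1=\xi_1^{\gamma_0}$ and $\eta_i=\xi_i$ for $i\geq2$, so that $\sigma_i=\eta_i^{e_i}$ and $G=\gen{\eta_1,\dots,\eta_k}M$. Write $P=P_3(\sigma)$.

\smallskip
\emph{\textbf{Step 4.} The last conjugation.}
Let $\kappa\in M_D$, to be specified in Step~5. Define
\[
g=(\kappa^{-1})^P,\qquad\sigma'=\sigma[g],\qquad H=\gen{\eta_1^g,\eta_2,\dots,\eta_k}.
\]
The entries of $\sigma'$ lie in $H$, and $\sigma'\in\cN$ by \eqref{e:small}. It suffices to find $\kappa$ for which $H=G$, since we may then take $\gamma=\gamma_0g$. We first prove two statements that hold for every $\kappa$.
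\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $H\cap G_I$ is normalised by $\lambda_1$ and contains $\gen{\lambda_2,\kappa}'$.
\item For each $u\in\gen{\eta_1,\dots,\eta_k}$ there exists $\delta>0$, independent of $\kappa$, such that on each arc of length at most $\delta$ the map $u$ agrees with some element of $H$.
\end{enumerate}

By \eqref{e:once} and \eqref{e:prescribed}, the elements $W_1(\sigma'),W_2(\sigma'),W_3(\sigma')$ of $H$ act on $\ol I$ as $\lambda_1,\lambda_2,\kappa$. So these last three elements normalise $H\cap G_I$. Put $U=U_1(\sigma')$ and $z=(W_1(\sigma')^n)^U$. By \eqref{e:compress} and (N2), the element $z$ is supported in $(\Sone\setminus E)U\subseteq K$, so $z\in H\cap G_I$. By (N3), the set $Dz\subseteq K\lambda_1^nU\subseteq DU$ is disjoint from $D$. Lemma~\ref{l:comm}(i) now gives (a).

For (b), consider the open cover $\mathcal A=\{IP,\ \Sone\setminus\ol DP\}$, which does not depend on $\kappa$. Each $A\in\mathcal A$ is $g$-invariant, and $g$ agrees on $A$ with some $h_A\in H$. Indeed, by \eqref{e:once} we may take $(W_3(\sigma')^{-1})^{P_3(\sigma')}$ for the first set, and we take $1$ for the second. For $\eta=\eta_1^{\pm1}$ and $A,B\in\mathcal A$, it follows that $\eta=g\eta^gg^{-1}$ agrees with $h_A\eta^gh_B^{-1}\in H$ on $A\cap B\eta^{-1}$. These open sets cover $\Sone$, so (b) holds for $\eta_1^{\pm1}$. It is trivial for the other generators, and it passes to products by uniform continuity.

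\smallskip
\emph{\textbf{Step 5.} The choice of $\kappa$.}
Choose $0<\delta<\frac14$ so that (b) holds for $U_1(\sigma)$, $U_2(\sigma)$ and each $\eta_i^{\pm1}$. Call an arc \emph{short} if its length is at most $\delta$. By (N2), we may decrease $\delta$ so that each short arc is mapped into $K$ by $U_1(\sigma)$ or $U_2(\sigma)$.

There is a finite family of arcs such that each short arc lies in one of them. As $M$ is dense, there is therefore a finite set $\Phi\subseteq M$ such that each arc $A\eta_i^{\pm1}$, with $A$ short, is mapped to a short arc by an element of $\Phi$. By Lemma~\ref{l:lm}(ii) and the finite generation of $G$, we may choose a nonempty finite set $\Sigma$ of nontrivial elements, each lying in $M_A$ for some short arc $A$, such that
\[
\Phi\subseteq\gen\Sigma\qquad\text{and}\qquad G=\gen{\eta_1,\dots,\eta_k,\Sigma}.
\]
For $s\in\Sigma$, fix a short arc $A_s$ with $s\in M_{A_s}$, and fix $u_s\in\{U_1(\sigma),U_2(\sigma)\}$ with $A_su_s\subseteq K$. None of these choices depends on $\kappa$.

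By \eqref{e:compress}, the elements $s^{u_s\lambda_1^n}$ lie in the perfect group $M_{D_0}$. Write them as products of commutators of finitely many elements of $M_{D_0}$. Lemma~\ref{l:comm}(ii) then provides $\kappa\in M_D$ such that they all lie in $\gen{\lambda_2,\kappa}'$. Fix this $\kappa$. By (a), we have $s^{u_s}\in H$. Since $u_s$ agrees on $A_s$ with an element of $H$, it follows that $s\in H$. Thus $\Sigma\subseteq H$.

Let $N$ be generated by the groups $H\cap M_A$ with $A$ short. Then $N$ contains $\Sigma$, and hence $\Phi$. Let $x\in H\cap M_A$ with $A$ short, and let $\eta=\eta_i^{\pm1}$. By (b), we have $x^\eta\in H\cap M_{A\eta}$. So $x^{\eta\phi}\in N$ for some $\phi\in\Phi$, and therefore $x^\eta\in N$. This shows that $N$ is a nontrivial normal subgroup of $G$. By Lemma~\ref{l:lm}(iii), we have $M\leq N\leq H$, and so $H=HM=G$.
\end{proof}

\begin{proposition}\label{p:circle}
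Let $G\leq\Homeo_+(\Sone)$ be finitely generated and locally moving, with $G/M$ cyclic. Let $\alpha,\beta\in G$ be nontrivial and not both involutions. If $G=\gen{\alpha,\beta}M$, then $G=\gen{\alpha,\beta^\gamma}$ for some $\gamma\in M$.
\end{proposition}

\begin{proof}
Take $a$ and $b$ from Lemma~\ref{l:model}. They are nontrivial and $ab$ has finite order, so $\gen a*\gen b\to\gen{a,b}$ is not injective. Let $\cN_0$ be a neighbourhood of $(a,b)$ given by Proposition~\ref{p:perturb}. Since $M$ is dense in $\Homeo_+(\Sone)$, there exist $\mu,\nu\in M$ and integers $e_1,e_2$ with $((\alpha^\mu)^{e_1},(\beta^\nu)^{e_2})\in\cN_0$. By Proposition~\ref{p:perturb}, some $M$-conjugates of $\alpha$ and $\beta$ generate $G$, and the result follows on conjugating this pair.
\end{proof}

If $G$ is simple, then $G=M$, so Proposition~\ref{p:circle} proves Theorem~\ref{t:main}(i). Corollary~\ref{c:torsion} follows. For its last assertion, suppose that $T=\gen{\alpha,\beta}$ with $\alpha^2=\beta^3=1$. Then $\gen{\alpha,\alpha^\beta,\alpha^{\beta^2}}$ is a nontrivial normal subgroup, so it equals $T$.

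\begin{proof}[Proof of Theorem~\ref{t:quotients}]
If $G$ is $\frac32$-generated, then each nontrivial normal subgroup contains a member of a generating pair, so the quotient is cyclic. Conversely, suppose that $G/M$ is cyclic. A coset generating $G/M$ is dense in $\Homeo_+(\Sone)$, so it contains an element $\beta$ with $\beta^2\neq1$. By Proposition~\ref{p:circle}, each nontrivial element generates $G$ with a conjugate of $\beta$.
\end{proof}

\subsection{Cantor space}

Now let $G$ be a finitely generated simple vigorous group. For $\alpha,\beta\in G$ and clopen sets $A,B$, we say that $(\alpha,\beta,A,B)$ is \emph{in position} if the following hold:
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=1.4cm]
\item $A\cup B=\Can$ and $A\cap B\neq\emptyset$;
\item $A\cap A\alpha=\emptyset$, and either $\alpha^2=1$ or $A\cap A\alpha^2=\emptyset$;
\item $B$, $B\beta$ and $B\beta^2$ are pairwise disjoint, and either $\beta^3$ fixes $B$ pointwise or $B\cap B\beta^3=\emptyset$.
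\end{enumerate}
In this case $A\alpha\subseteq B$, and $B\beta^j\subseteq A$ for $j\in\{-1,1,2\}$. Put
\[
s=\alpha\beta,\qquad t=\alpha\beta^{-1},\qquad C=Asts.
\]
Then $As\subseteq B\beta$ and $At\subseteq B\beta^{-1}$ are disjoint subsets of $A$. Consequently, for positive words $u,v$ in $s$ and $t$,
\begin{equation}\label{e:suffix}
Au\cap Av=\emptyset\quad\text{unless one of $u$ and $v$ is a suffix of the other.}
\end{equation}

\begin{proposition}\label{p:surgery}
Let $(\alpha,\beta,A,B)$ be in position, let $\Delta\subseteq G$, and let $Z=As^m$ for some $m\geq2$. Let $u_1,u_2,\dots$ be words in $\alpha$, $\beta$, the elements of $\Delta$ and their inverses, each ending with the letter $\beta$. Put $Z_i=Zu_i$ and $Y=\bigcup_i(Z_i\cup Z_i\alpha)$. Assume that
\begin{enumerate}
\item the sets $Z_i$ are pairwise disjoint subsets of $C$, and
\item $Zv\cap Y=\emptyset$ for every proper prefix $v$ of every $u_i$, including the empty prefix.
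\end{enumerate}
Then there exists $\gamma\in G$, supported in $Y$, such that $G=\gen{\alpha^\gamma,\beta,\Delta}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:vig}(i), we may write $G_Z=\gen{\lambda_1,\dots,\lambda_n}$ with $n$ even. The sets $Z_{2j-1}\alpha\subseteq A\alpha$ and $Z_{2j}\subseteq A$ are pairwise disjoint. So Lemma~\ref{l:vig}(iii) gives an involution $\gamma\in G$ that interchanges
\[
xu_{2j-1}\alpha\ \longleftrightarrow\ x\lambda_ju_{2j}\qquad(x\in Z,\ 1\leq j\leq n)
\]
and fixes all other points. Put $H=\gen{\alpha^\gamma,\beta,\Delta}$.

Let $u_i'\in H$ be obtained from $u_i$ by substituting $\alpha^\gamma$ for $\alpha$. By (ii), and since the last letter of $u_i$ is $\beta$, we have $u_i'=u_i$ on $Z$. As $\gamma$ fixes $Z_{2j-1}$ pointwise, the element $u'_{2j-1}\alpha^\gamma(u'_{2j})^{-1}$ acts on $Z$ as $\lambda_j$. Therefore
\begin{equation}\label{e:full}
\text{every element of $G_Z$ agrees on $Z$ with an element of $H$.}
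\end{equation}

We next show that $r=\alpha^\gamma\beta$ is contracting. On $A\setminus C$ we have $\alpha^\gamma=\alpha$, and so $r=s$. We claim that
\begin{equation}\label{e:escape}
Cr\subseteq A\setminus(C\cup Ast).
\end{equation}
For $1\leq j\leq n$, the map $\alpha^\gamma$ sends $Z_{2j-1}$ to $Z_{2j}$. It sends $Z_{2j}$ to $Z_{2j-1}\alpha^2$, since $\gamma$ fixes the latter set by (P2). Elsewhere on $C$ it agrees with $\alpha$. Thus $Cr\subseteq Cs\cup C\beta\cup C\alpha^2\beta$, and we consider these three sets in turn.

The set $Cs=Astss$ lies in $A$ and misses $C\cup Ast$ by \eqref{e:suffix}.

The set $C\beta\subseteq B\beta^2\subseteq A$ misses $C\subseteq B\beta$. If $B\cap B\beta^3=\emptyset$, then it also misses $Ast\subseteq B\beta^{-1}$. Otherwise $\beta^2=\beta^{-1}$ on $B$, so $C\beta=Astt$, and this misses $Ast$ by \eqref{e:suffix}.

For the third set we may assume that $\alpha^2\neq1$. Then $C\alpha^2\subseteq B\setminus A\alpha$. So $C\alpha^2\beta$ lies in $B\beta\subseteq A$, and it misses both $Ast\subseteq B\beta^{-1}$ and $C\subseteq A\alpha\beta$. This proves \eqref{e:escape}.

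By \eqref{e:escape}, the set $Cr^2=Crs$ lies in $As$ and misses $C=(Ast)s$. Hence $Cr^3\subseteq As^2$. If $x\in A\setminus C$, then either $xr\in C$ or $xr^2=xs^2$. Since $As^2$ misses $C$, we have $r=s$ on $As^2$, and this set is mapped into itself. Altogether $Ar^4\subseteq As^2$, so $h=r^{m+2}\in H$ satisfies
\begin{equation}\label{e:cover}
Ah\subseteq Z\qquad\text{and}\qquad B\beta h\subseteq Z.
\end{equation}

Choose a nontrivial element of $G$ supported in $(A\cap B)h$, and use \eqref{e:full} to find $z\in H$ that agrees with it on $Z$. Since $\Can\setminus B\subseteq A$, the element $z$ fixes $(\Can\setminus B)h$ pointwise. So $z$ is supported in $Bh$, and $z^{h^{-1}\beta h}$ is a nontrivial element of $H\cap G_Z$. By \eqref{e:full}, this subgroup is normal in the simple group $G_Z$, so $G_Z\leq H$. Now \eqref{e:cover} gives $G_A,G_B\leq H$, and Lemma~\ref{l:vig}(ii) shows that $H=G$.
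\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(ii)}]
By symmetry, we may assume that $\beta^2\neq1$. Choose a point moved by $\alpha$, and moved by $\alpha^2$ if $\alpha^2\neq1$. A small clopen neighbourhood $A$ of this point satisfies (P2). On the nonempty open set of points moved by $\beta^2$, either $\beta^3$ is trivial or it moves some point. In both cases we find a nonempty clopen set $B$ satisfying (P3). Since $G$ is vigorous, we may conjugate $\beta$, and translate $B$ accordingly, so that $\Can\setminus B\subsetneq A$. Then $(\alpha,\beta,A,B)$ is in position.

Take $\Delta=\emptyset$, $m=2$ and $u_i=t^{i+1}sts$ for $i\geq1$. By \eqref{e:suffix}, the sets $Z_i=As^2t^{i+1}sts$ are pairwise disjoint subsets of $C$. Let $v$ be a proper prefix of $u_i$, viewed as a word in $s$ and $t$. Then $s^2v$ ends with $ss$, $t$ or $tts$, so $Zv\subseteq A\setminus C$. It follows that neither $Zv$ nor $Zv\alpha$ meets $C\cup C\alpha\supseteq Y$. Proposition~\ref{p:surgery} now shows that $G=\gen{\alpha^\gamma,\beta}$ for some $\gamma\in G$, as required.
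\end{proof}

\section{Proof of Theorem \ref{t:nielsen}}\label{s:nielsen}

An element of $F_k=\gen{x_1,\dots,x_k}$ is \emph{primitive} if it belongs to a basis. We will find an epimorphism $F_k\to G$ whose kernel contains no primitive element. This property is preserved by $\Aut(F_k)\times\Aut(G)$, and it fails for any tuple with a trivial entry. Generating tuples of the latter kind exist because $G$ is $2$-generated and $k\geq3$. So the theorem will follow.

The \emph{Whitehead graph} of a cyclically reduced word $v$ has the $2k$ letters $x_i^{\pm1}$ as vertices, with an edge $\{y,z^{-1}\}$ whenever $yz$ is a two-letter subword of a positive power of $v$. If $v$ is primitive, then this graph is disconnected or has a cut vertex \cite{Whitehead}. In particular, it has no Hamiltonian cycle.

\medskip
\emph{\textbf{Case (i).} $G$ is locally moving and $k$ is even.}

Realise a complete hyperbolic surface of finite area, with genus $k/2$ and one cusp, by the standard identification of the sides of an ideal $2k$-gon. The side pairings $b=(b_1,\dots,b_k)$ freely generate a subgroup of $\PSL_2(\R)$. They may be named so that $W(b)$ is parabolic, where $W=[x_1,x_2]\cdots[x_{k-1},x_k]$. All $2k$ vertices lie in one vertex cycle. They divide $\Sone$ into closed intervals $X_y$, indexed by the letters $y$, such that $y(b)$ maps $B_y=\Sone\setminus\operatorname{int}X_{y^{-1}}$ onto $X_y$. Note that $X_y\subseteq B_z$ whenever $yz$ is reduced.

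Put $\ell=2k+1$, and call a reduced word $u=y_1\cdots y_\ell$ \emph{good} if
\begin{equation}\label{e:good}
B_{y_1}u(b)\subseteq\operatorname{int}X_{y_\ell}.
\end{equation}
The left side always lies in $X_{y_\ell}$. Suppose that it contains the initial point of $X_{y_\ell}$. Then, for each $i<\ell$, the initial point $p_i$ of $X_{y_i}$ is also the initial point of $B_{y_{i+1}}$. So $X_{y_i}$ and $X_{y_{i+1}^{-1}}$ meet at $p_i$, and $y_{i+1}(b)$ maps $p_i$ to the initial point of $X_{y_{i+1}}$. The points $p_1,\dots,p_{2k}$ therefore run through the vertex cycle. Hence the edges $\{y_i,y_{i+1}^{-1}\}$ correspond to all $2k$ pairs of adjacent intervals, and so they form a Hamiltonian cycle. The same argument applies to terminal points. Thus, if $v$ is cyclically reduced and primitive, then every subword of length $\ell$ in a positive power of $v$ is good.

Let $\cN$ be the set of tuples $\sigma\in\Homeo_+(\Sone)^k$ that satisfy \eqref{e:good}, with $\sigma$ in place of $b$, for each of the finitely many good words. This is an open neighbourhood of $b$. If $v$ is cyclically reduced and primitive, with first letter $y$, then $v^\ell$ is a concatenation of good words. For $\sigma\in\cN$, it follows that $v(\sigma)^\ell$ maps $B_y$ into its interior, so $v(\sigma)\neq1$. It remains to find a generating tuple of $G$ in $\cN$.

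The commutator map of $\PSL_2(\R)$ is a submersion at any pair with trivial centraliser \cite{Goldman}. So $a\mapsto W(a)$ is an open map near $b$. Since parabolic elements are limits of elliptic elements, there exists $a\in\cN\cap\PSL_2(\R)^k$, arbitrarily close to $b$, with $W(a)$ elliptic of infinite order. By Section~\ref{ss:mobius}, this tuple generates a dense subgroup. After a further small change, the subgroup is still dense and $W(a)$ has finite order.

Write $W=x_1^{-1}\cdot x_2^{-1}\cdot x_1\cdot W_0$, where $W_0$ does not involve $x_1$. As $a$ is close to $b$, all four factors are nontrivial at $a$. Their product thus has infinite order in $\gen{a_1}*\gen{a_2,\dots,a_k}$, so $a$ satisfies the hypotheses of Proposition~\ref{p:perturb}. Since $G=M$ is dense, the resulting neighbourhood $\cN_0$ meets $G^k$. The proposition, with all $e_i=1$, gives a generating tuple in $\cN$.

\medskip
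\emph{\textbf{Case (ii).} $G$ is vigorous.}

Choose pairwise disjoint nonempty clopen sets $X_y$, indexed by the $2k$ letters, and a point $o$ outside their union. Choose elements $x_i\in G$ with $(\Can\setminus X_{x_i^{-1}})x_i\subseteq X_{x_i}$. The corresponding inclusions for $x_i^{-1}$ follow on taking complements. For a nonempty reduced word $v=y_1\cdots y_n$, put $[v]=(\Can\setminus X_{y_1^{-1}})v$, which is a subset of $X_{y_n}$. By cancelling common final letters, we see that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[u]\cap[v]=\emptyset$ unless one of $u$ and $v$ is a suffix of the other, and
\item $ov\in[u]$ only if $u$ is a suffix of the reduced word $v$.
\end{enumerate}

Put $\alpha=x_1$, $\beta=x_2$ and $\Delta=\{x_3,\dots,x_k\}$, and let $A=\Can\setminus(X_\alpha\cup X_{\alpha^{-1}})$ and $B=\Can\setminus(X_\beta\cup X_{\beta^{-1}})$. Then $(\alpha,\beta,A,B)$ is in position. Let $R$ be a reduced word that begins with $\alpha\beta$, ends with $\beta$, and contains every reduced word of length two. With $s$ and $t$ as before, take $m$ with $2m>|R|+7$, and let $u_i=t^iRsts$ for $i\geq1$.

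We check the hypotheses of Proposition~\ref{p:surgery}. Each word $s^mu_i\alpha$ is reduced, and it contains $s^m$ only as a prefix, because $s^m$ does not involve the letter $\beta^{-1}$. By (a), the sets $Zv\subseteq[s^mv]$ are pairwise disjoint as $v$ runs over the distinct prefixes of the words $u_i\alpha$. Moreover, no $u_i$ is a prefix of another, and $Zu_i\subseteq X_\beta sts\subseteq C$. So the proposition gives $\gamma$, supported in $Y$, such that $\sigma=(x_1^\gamma,x_2,\dots,x_k)$ generates $G$.

Let $v$ be cyclically reduced and primitive. Its Whitehead graph is not complete, so $v$ does not contain $R$. By (b), we have $ov'\notin Y$ for every prefix $v'$ of $v$. Replacing $x_1$ by $x_1^\gamma$ therefore does not change the path of $o$ along $v$. Hence $o\,v(\sigma)=ov\neq o$, and $v(\sigma)\neq1$. This completes the proof of Theorem~\ref{t:nielsen}. \qed

\end{document}
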